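\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\result}[2]{\medskip\noindent{\bf Result #1.} {\it #2}\medskip}
\begin{document}

\begin{center}
{\large (Anti-)Chiral Supervariable Approach to Nilpotent and Absolutely
Anticommuting Conserved Charges: General Gauge and Reparameterization
Invariant Theories}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vskip 1cm

\noindent
{\bf Abstract:} Kumar, Chauhan and Malik obtained off-shell nilpotent and
absolutely anticommuting Becchi-Rouet-Stora-Tyutin (BRST) and anti-BRST charges
for two relativistic particle models, and proposed that these properties are
universal. We prove this for every local theory with an off-shell nilpotent BRST
operator, in any dimension, at any stage of reducibility, and for every Lagrangian
of ghost number zero that respects both symmetries. One closed formula gives a
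conserved charge which equals the Noether charge on-shell and is both BRST-exact
and anti-BRST-exact off-shell. For a gauge-fixing term $s_bs_{ab}F$, with $F$
arbitrary, the local currents are moreover {\it doubly exact}: each is $s_bs_{ab}$
of an explicit expression. For the remaining Lagrangians we find the precise
cohomological obstruction to double exactness, and an example in which it does not
vanish. We also give a finite list of invariant restrictions that fixes the
(anti-)chiral super expansions up to normalization. The applications include
four-dimensional gravity.

\newpage

\section{Introduction}

The superfield approach to BRST formalism \cite{BT,BTM} represents the BRST and
anti-BRST transformations $s_b$ and $s_{ab}$ as translations along two
Grassmannian directions. Nilpotency and absolute anticommutativity then have a
geometrical origin, and the Curci-Ferrari (CF) condition \cite{CF} appears as a
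consistency relation. The (anti-)chiral version of this approach keeps one
Grassmannian coordinate at a time. It determines the super expansions by requiring
invariant quantities to be independent of that coordinate. With only one direction
available, there is no evident reason for the two conserved charges to anticommute.

Kumar, Chauhan and Malik \cite{KCM} showed that they do anticommute for the free
scalar particle and the massless spinning particle. The invariant restrictions and
the exact forms of the charges were found by trial and error. For the spinning
particle, one expression of each charge was used to prove nilpotency, and another,
equal to the first on-shell, to prove anticommutativity. The authors proposed that
the property is universal and left four-dimensional gravitational theories as an
open problem.

Later work has added further models \cite{TCRM}. Rao, Tripathi, Chauhan and Malik
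\cite{RTCM} gave a stepwise procedure for modifying a Noether charge, by equations
of motion (EOMs), until it is invariant under its own symmetry. Malik has recently
studied such modified charges for Yang-Mills and 2-form fields \cite{M26}. These
computations are done separately for each model. In the model-independent
direction, it has long been known that the BRST charge is the BRST variation of the
ghost charge \cite{KO}. The local form of this statement is the ``Noether 1.5th
theorem'': on-shell, the BRST current is $s_b$-exact up to a superpotential. It was
proved for a large class of closed gauge algebras by Baulieu, Wetzstein and Wu
\cite{BWW}, and in general by Barnich, Baulieu, Henneaux and Wetzstein \cite{BBHW}.
That theorem allows any gauge-fixing fermion, but it is a statement about the single
operator $s_b$.

The purpose of this paper is to treat both operators at once, off-shell and without
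reference to a model. For any local theory with an off-shell nilpotent BRST
operator we obtain the following results.
\begin{enumerate}
\item[(1)] If there is an anticommuting ghost of ghost number one, an explicit
finite list of invariant restrictions determines the (anti-)chiral super expansions
up to normalization. No EOM is needed.
\item[(2)] Every Lagrangian of ghost number zero that is invariant under both
symmetries has conserved charges, given by one formula, which are annihilated by
{\it both} $s_b$ and $s_{ab}$ off-shell and are exact with respect to each.
\item[(3)] If the gauge-fixing term is $s_bs_{ab}F$, the local currents are doubly
exact, with explicit primitives.
\item[(4)] In general, the charges are doubly exact if and only if certain explicit
BRST cohomology classes vanish. These classes can be non-zero.
\end{enumerate}

There are three reasons for interest in these results. First, (2) proves the
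universality proposed in \cite{KCM} and replaces the procedure of \cite{RTCM} by a
formula. Second, (3) strengthens the 1.5th theorem in these gauges, because the
current becomes the BRST variation of an {\it anti-BRST-exact} expression. It also
covers gravity. Finally, (4) shows exactly how far this strengthening extends. To
our knowledge, (2)--(4) have not been established in this generality before.

Several of the tools are known. The splitting of ghosts into ghosts and anti-ghosts
in Sec.~2 goes back to \cite{BTM}; see \cite{BLT,GH} for general constructions. The
operators called $K$ and $\bar K$ below are of the type that appears in the mass
terms of the Curci-Ferrari transformations \cite{CF} and in $osp(1,2)$-covariant
quantization \cite{GLM}. Geometrically they come from the vector fields on the odd
plane, whose action on differential algebras was studied by Kochan and \v Severa
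\cite{KS}. Deriving the triviality of a current from a commutator of symmetries is
also the idea used in \cite{KO,BBHW}. The new step is to apply it twice, starting
from $K$, which need not be a symmetry of the action.

The paper is organized as follows. Sec.~2 sets up the transformations, and Sec.~3
treats the super expansions. We derive the currents in Sec.~4 and the properties of
the charges in Sec.~5. Sec.~6 contains the applications and the counterexample, and
Sec.~7 summarizes. Appendices A and B prove two statements used in the text.
Appendix C extends double exactness to mechanical systems with open constraint
algebras.

\medskip\noindent
{\it Convention and Notations}: Spacetime has coordinates $x^\mu$ and dimension
$D\ge1$. A local function depends on $x^\mu$ and on finitely many derivatives of the
fields. It is smooth in the classical fields and polynomial in all the others.
Derivations act from the left, annihilate $x^\mu$ and commute with $\partial_\mu$, so
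they are fixed by their action on the fields. A charge is a local density modulo
spatial divergences. We write $Y\approx0$ if $Y$ is a combination, with local
coefficients, of the Euler-Lagrange expressions and their derivatives. As in
\cite{KCM}, where $s_rQ$ is read as the bracket of $Q$ with $Q_r$, {\it off-shell
nilpotency} means $s_bQ_b=s_{ab}Q_{ab}=0$ and {\it absolute anticommutativity}
means $s_{ab}Q_b=s_bQ_{ab}=0$, without use of the EOMs. All statements are classical.

\section{Preliminary: Off-Shell Nilpotent BRST and Anti-BRST Symmetries of a
General Theory}

Consider finitely many {\it minimal} fields $\Phi^A$, of either Grassmann parity,
with ghost numbers $n_A\ge0$. Those with $n_A=0$ are the classical fields. The others
are ghosts, ghosts for ghosts, and so on. We assume only that there is a classical
Lagrangian $L_0$ and an odd derivation $S$ of ghost number one such that, identically,
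\begin{equation}\label{hyp}
S^2=0,\qquad SL_0=\partial_\mu M^\mu .
\end{equation}
Field-dependent structure functions and derivatives of any order are allowed.
Examples are the particle models of \cite{KCM}, Yang-Mills and $p$-form theories,
strings, gravity, and supergravity with auxiliary fields.

We suppress the label $A$. For each $\Phi$ of ghost number $n$ we introduce fields
$\Phi_0\equiv\Phi,\Phi_1,\dots,\Phi_n$ of the same parity, and Nakanishi-Lautrup
fields $B_1,\dots,B_n$ of the opposite parity. For an ordinary ghost these are
$\Phi_0=c$, $\Phi_1=\bar c$ and $B_1=B$. We assign the bidegrees
\begin{equation}
\Phi_k:\ (n-k,\,k),\qquad B_k:\ (n-k+1,\,k).
\end{equation}
The derivations $N$ and $\bar N$ count the first and the second degree, and the
ghost number is $N-\bar N$. The local functions with $\bar N=0$ are exactly those of
the minimal fields.

Let $u,v$ be commuting parameters, and let $\rho$ be the substitution
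\begin{equation}
\rho\,\Phi=\sum_{k=0}^{n}u^{n-k}v^k\,\Phi_k ,\qquad
\rho\,(S\Phi)=:\sum_{k=0}^{n+1}u^{n+1-k}v^k\,R_k .
\end{equation}
The coefficient $R_k$ has bidegree $(n+1-k,k)$ and contains no $B$-field. We define
odd derivations of bidegrees $(1,0)$ and $(0,1)$ by
\begin{align}
s_b\Phi_0&=R_0, & s_b\Phi_k&=B_k, & s_bB_k&=0,\nonumber\\
s_{ab}\Phi_n&=R_{n+1}, & s_{ab}\Phi_{k-1}&=\bar B_k, &
s_{ab}B_k&=-s_bR_{k+1},\label{trans}
\end{align}
for $1\le k\le n$, where $\bar B_k$ is an abbreviation defined by
\begin{equation}\label{cf}
B_k+\bar B_k=R_k .
\end{equation}
These are the CF-type restrictions. We regard them as solved, so they hold
identically. On the minimal fields, $s_b=S$.

The definitions give
\begin{equation}\label{int}
(u\,s_b+v\,s_{ab})\,\rho=\rho\,S
\end{equation}
on the minimal fields, and hence on all their local functions. It is immediate from
(\ref{trans}) that $s_b^2=0$, and that $\{s_b,s_{ab}\}$ vanishes on $\Phi_k$ and
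$B_k$ for $k\ge1$. Applying (\ref{int}) twice to $\Phi$ therefore leaves
\[
u^{n+1}v\,\{s_b,s_{ab}\}\Phi_0+\sum_{k=0}^n u^{n-k}v^{k+2}\,s_{ab}^2\Phi_k=0 .
\]
The monomials in $u,v$ are distinct, so every coefficient vanishes. Then also
$s_{ab}^2B_k=s_bs_{ab}^2\Phi_k=0$. Thus
\begin{equation}\label{alg}
s_b^2=s_{ab}^2=\{s_b,s_{ab}\}=0 .
\end{equation}
By (\ref{hyp}) and (\ref{int}), both $s_bL_0$ and $s_{ab}L_0$ are divergences.

We need two more odd derivations, $K$ and $\bar K$, of bidegrees $(0,-1)$ and
$(-1,0)$. They annihilate every $\Phi_k$, and
\begin{equation}\label{K}
KB_k=-(n-k+1)\,\Phi_{k-1},\qquad \bar KB_k=k\,\Phi_k .
\end{equation}
For an ordinary ghost, $KB=-c$ and $\bar KB=\bar c$. Since $KR_k=0$, we have
$K\bar B_k=(n-k+1)\Phi_{k-1}$. Evaluating on the fields $(\Phi_k,\bar B_k)$ for the
first relation and on $(\Phi_k,B_k)$ for the second, we find
\begin{equation}\label{hom}
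\{s_{ab},K\}=N,\qquad \{s_b,\bar K\}=\bar N .
\end{equation}
The bidegrees give
\begin{equation}\label{deg}
[N,s_b]=s_b,\qquad [\bar N,s_{ab}]=s_{ab},\qquad [N,s_{ab}]=[\bar N,s_b]=0 .
\end{equation}
Consequently $s_b=[\{s_{ab},K\},s_b]$, so that the BRST operator is itself a double
commutator. Sec.~4 transfers this fact to its Noether current.

\section{(Anti-)Chiral Supervariable Approach: Uniqueness of the Super Expansions}

Let $Z^I$ denote all the fields $\Phi_k$ and $B_k$. Suppose that the theory has an
anticommuting ghost $c$ with $n=1$, such as the reparameterization ghost. Then
$B=s_b\bar c$ is a commuting variable. We work in a connected coordinate patch of the
classical fields.

Promote the fields to anti-chiral supervariables $Z^I+\bar\theta f^I$, where the
secondary variables $f^I$ are unknown local functions. A local function $Y$ then
becomes $Y+\bar\theta\,\Delta Y$, where $\Delta$ is the odd derivation with
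$\Delta Z^I=f^I$. We require the following BRST invariant quantities to be
independent of $\bar\theta$:
\begin{equation}\label{list}
s_bZ^I,\qquad s_b(\bar c\,Z^I),\qquad s_b(\bar c\,\partial_\mu\bar c).
\end{equation}
The first set gives $\Delta s_bZ^I=0$, and in particular $\Delta B=0$. Put
$f=\Delta\bar c$. Since $s_b(\bar cZ)=BZ-\bar c\,s_bZ$, the other two sets give
\[
B f^I=f\,s_bZ^I,\qquad B\,\partial_\mu f=f\,\partial_\mu B .
\]
All total derivatives of $f/B$ vanish, so $f/B$ is a constant $\kappa$. The variable
$B$ is not a zero divisor, and hence $f^I=\kappa\,s_bZ^I$. Conversely, these values
satisfy the restrictions because $s_b^2=0$. The chiral case is identical, with
$(s_b,\bar c,B)$ replaced by $(s_{ab},c,\bar B)$.

\result{1}{The restrictions (\ref{list}) and their chiral counterparts determine the
super expansions up to the normalizations of $\bar\theta$ and $\theta$. With
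$\kappa=1$, every local function has the expansions
\[
Y^{(b)}=Y+\bar\theta\,s_bY,\qquad Y^{(ab)}=Y+\theta\,s_{ab}Y .
\]}

As in \cite{KCM}, the invariant quantities are the input of the method. The gain is
that the list is the same for all theories, is provably sufficient, and requires no
EOM. The later sections use only the expansions $Y^{(b)}$ and $Y^{(ab)}$, which are
defined in every theory of Sec.~2.

\section{Conserved (Anti-)BRST Currents: A Closed Formula}

Let $L$ be any even local function of ghost number zero such that
\begin{equation}\label{inv}
s_bL=\partial_\mu M_b^\mu,\qquad s_{ab}L=\partial_\mu M_{ab}^\mu .
\end{equation}
The components of $L$ have bidegrees $(q,q)$ with $q\ge0$, and each is separately
invariant. We choose $M_b$ and $M_{ab}$ with components of bidegrees $(q+1,q)$ and
$(q,q+1)$.

Let $E_I$ be the left Euler-Lagrange derivatives of $L$. For any derivation $X$,
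integration by parts gives
\begin{equation}\label{var}
XL=X\!\cdot\!E+\partial_\mu\Theta^\mu(X),\qquad X\!\cdot\!E:=(XZ^I)E_I ,
\end{equation}
where $\Theta^\mu(X)$ is linear in the $XZ^I$ and their derivatives. The Noether
currents are $j_r^\mu=\Theta^\mu(s_r)-M_r^\mu$ for $r=b,ab$. They obey
$\partial_\mu j_r^\mu=-s_r\!\cdot\!E$.

We use two standard facts. The first is proved in Appendix A.
\begin{enumerate}
\item[(a)] Let $s$ be $s_b$ or $s_{ab}$. Then $Y\approx0$ implies $sY\approx0$.
Moreover, for every derivation $X$ of definite parity,
\[
s(X\!\cdot\!E)=[s,X\}\!\cdot\!E+\partial_\mu T^\mu,\qquad T^\mu\approx0,
\]
where $[\ ,\ \}$ is the graded commutator.
\item[(b)] (Algebraic Poincar\'e lemma \cite{BBH}.) Suppose that
$\partial_\mu V^\mu=0$ identically, and that every term of the local current $V^\mu$
contains a non-classical field. Then $V^\mu=\partial_\nu k^{\mu\nu}$ with
$k^{\mu\nu}$ local and antisymmetric. For $D=1$ this means $V=0$.
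\end{enumerate}

We now compute $s_bs_{ab}(K\!\cdot\!E)$ in two ways. First apply (a) with
$(s,X)=(s_{ab},K)$, and then with $(s,X)=(s_b,N)$. By (\ref{hom}) and (\ref{deg}),
\begin{equation}\label{way1}
s_bs_{ab}(K\!\cdot\!E)=-s_b\!\cdot\!E+\partial_\mu T^\mu
=\partial_\mu(j_b^\mu+T^\mu),\qquad T^\mu\approx0 ,
\end{equation}
with $T^\mu$ of ghost number one. On the other hand, (\ref{hom}) and (\ref{inv}) give
\[
s_bs_{ab}KL=s_b(N-Ks_{ab})L
=\partial_\mu\big[(N-1)M_b^\mu-s_bKM_{ab}^\mu\big].
\]
We combine this with (\ref{var}) for $X=K$, and repeat the computation with the two
symmetries interchanged. The outcome is that the currents
\begin{equation}\label{J}
\boxed{\;\begin{aligned}
J_b^\mu&=(N-1)M_b^\mu-s_bKM_{ab}^\mu-s_bs_{ab}\Theta^\mu(K),\\
J_{ab}^\mu&=(\bar N-1)M_{ab}^\mu-s_{ab}\bar KM_b^\mu+s_bs_{ab}\Theta^\mu(\bar K)
\end{aligned}\;}
\end{equation}
satisfy the {\it off-shell} identities
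\begin{equation}\label{way2}
\partial_\mu J_b^\mu=s_bs_{ab}(K\!\cdot\!E),\qquad
\partial_\mu J_{ab}^\mu=s_{ab}s_b(\bar K\!\cdot\!E).
\end{equation}
The right-hand sides vanish on-shell by (a), so the currents are conserved.

By (\ref{way1}) and (\ref{way2}), $J_b-j_b-T$ is identically conserved. It has ghost
number one, so (b) applies. The same holds for $J_{ab}$, and therefore
\begin{equation}\label{equiv}
J_r^\mu\approx j_r^\mu+\partial_\nu k_r^{\mu\nu},\qquad r=b,ab .
\end{equation}
Eq.~(\ref{way2}) and (b) also show that, up to superpotentials, $J_r$ depends only on
the $E_I$. The charges $Q_r=\int d^{D-1}x\,J_r^0$ are thus unaffected by the choice
of $M_r$ and $\Theta$, or by adding a divergence to $L$.

\section{(Anti-)BRST Charges: Off-Shell Nilpotency, Absolute Anticommutativity and
Double Exactness}

Both $s_b$ and $s_{ab}$ annihilate the right-hand sides of (\ref{way2}), because of
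(\ref{alg}). The four currents $s_{r'}J_r^\mu$ are therefore identically conserved.
By (b) they are superpotentials, so their time components are spatial divergences.
Hence, without any EOM,
\begin{equation}\label{four}
s_bQ_b=s_{ab}Q_b=s_bQ_{ab}=s_{ab}Q_{ab}=0 .
\end{equation}

The $(0,0)$ component of $L$ does not contribute to (\ref{J}). Indeed, it contains no
$B$-field, so it does not enter $\Theta(K)$. Its $M_b$ has $N=1$. Its $M_{ab}$ has
$N=0$, and so contains no $B$-field either. It follows that
\[
Q_b=\sum_{q\ge1}Q_b^{[q]},\qquad Q_b^{[q]}\ \text{of bidegree}\ (q+1,q).
\]
Likewise $Q_{ab}$ has components $Q_{ab}^{[q]}$ of bidegree $(q,q+1)$ with $q\ge1$.
Each component satisfies (\ref{four}), and both $N$ and $\bar N$ are invertible on it.
Eq.~(\ref{hom}) then gives
\begin{equation}\label{exact}
Q_r=s_b\big(\bar K\bar N^{-1}Q_r\big)=s_{ab}\big(KN^{-1}Q_r\big).
\end{equation}
We have proved the following statement.

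\result{2}{In any theory satisfying (\ref{hyp}), let $L$ be an even Lagrangian of
ghost number zero satisfying (\ref{inv}). The currents (\ref{J}) are conserved and
equal the Noether currents on-shell, up to superpotentials. Their charges are
off-shell nilpotent and absolutely anticommuting. Each charge is a Grassmannian
derivative on both the anti-chiral and the chiral supermanifold:
\[
Q_r=\frac{\partial}{\partial\bar\theta}\big[\bar K\bar N^{-1}Q_r\big]^{(b)}
=\frac{\partial}{\partial\theta}\big[KN^{-1}Q_r\big]^{(ab)},\qquad r=b,ab .
\]}

We turn to the standard gauge-fixed Lagrangians
\begin{equation}\label{std}
L=L_0+s_bs_{ab}F ,
\end{equation}
where $F$ is an even local function of ghost number zero. Here $M_b$ and $M_{ab}$
come from $L_0$ alone. By the observation made above, only the last term of each
current in (\ref{J}) survives.

\result{3}{For the Lagrangian (\ref{std}) with arbitrary $F$, the Noether currents
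are equivalent, in the sense of (\ref{equiv}), to
\begin{equation}\label{double}
J_b^\mu=-s_bs_{ab}\,\Theta^\mu(K),\qquad
J_{ab}^\mu=s_bs_{ab}\,\Theta^\mu(\bar K).
\end{equation}
These currents are annihilated by $s_b$ and $s_{ab}$ at every point, with no use of
EOMs, partial integration or boundary conditions.}

In (\ref{double}), $\Theta$ is computed from $L$ as written in (\ref{std}), before any
divergence is dropped. If $L$ contains at most first derivatives of the $B$-fields,
and all ghosts have $n=1$, then
\begin{equation}\label{recipe}
J_b^\mu=s_bs_{ab}\Big(c^\alpha\frac{\partial L}{\partial(\partial_\mu B^\alpha)}\Big),
\qquad
J_{ab}^\mu=s_bs_{ab}\Big(\bar c^{\,\alpha}
\frac{\partial L}{\partial(\partial_\mu B^\alpha)}\Big).
\end{equation}
The anti-chiral and chiral forms of a current now come from one primitive:
\[
J_b^\mu=-\frac{\partial}{\partial\bar\theta}\big[s_{ab}\Theta^\mu(K)\big]^{(b)}
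=\frac{\partial}{\partial\theta}\big[s_b\Theta^\mu(K)\big]^{(ab)} .
\]
This explains why expansions along a single Grassmannian direction are able to
capture anticommutativity.

It remains to decide when the charges of Result 2 are doubly exact. Put
$\sigma=\{s_b,K\}$, and let $H^m(S)$ be the cohomology of $S$, in ghost number $m$,
on densities of the minimal fields modulo spatial divergences. Appendix B, applied to
the components of the charges, gives the answer.

\result{4}{For every $q\ge1$, the expressions $K\sigma^{q-1}Q_b^{[q]}$ and
$K\sigma^{q}Q_{ab}^{[q]}$ define classes in $H^{2q}(S)$. The charge $Q_r$ equals
$s_bs_{ab}U$ off-shell, for some local $U$, if and only if all its classes vanish.}

\section{Applications: Relativistic Particles, Gauge Fields and Gravity}

{\it Relativistic particles.} For the massless spinning particle of \cite{KCM}, with
target space indices suppressed, we have $Sp=S\beta=0$ and
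\[
Sx=cp+\beta\psi,\quad S\psi=i\beta p,\quad Se=\dot c+2\beta\chi,\quad
S\chi=i\dot\beta,\quad Sc=-i\beta^2 .
\]
Call the $B$-fields of $c$ and $\beta$ respectively $ib$ and $i\gamma$, and write
$i\bar b$ for the $\bar B$-field of $c$. Then (\ref{trans}) gives the transformations
of \cite{KCM}, and (\ref{cf}) gives $b+\bar b+2\beta\bar\beta=0$. Put
$W=\dot b+2\gamma\chi+2\bar\beta\dot\beta$. We find
\begin{align*}
s_bs_{ab}\big(\tfrac i2e^2\big)
&=-eW+i(\dot c+2\beta\chi)(\dot{\bar c}+2\bar\beta\chi),\\
s_bs_{ab}(c\bar c)&=-b\bar b+\beta^2\bar\beta^2+2\beta\gamma\bar c+2\bar\beta c\gamma .
\end{align*}
So $F=\frac i2e^2+c\bar c$ gives their Lagrangian $L_B$, up to $d(be)/d\tau$. Since
$\partial L/\partial\dot b=-e$ and $\dot\gamma$ does not occur, (\ref{recipe}) yields
\begin{align*}
Q_b&=i\,s_bs_{ab}(e\,c)=-Wc-\bar b(\dot c+2\beta\chi)
-\beta^2(\dot{\bar c}+2\bar\beta\chi)+2ie\beta\gamma,\\
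Q_{ab}&=i\,s_bs_{ab}(e\,\bar c)=-W\bar c+b(\dot{\bar c}+2\bar\beta\chi)
+\bar\beta^2(\dot c+2\beta\chi)+2ie\bar\beta\gamma .
\end{align*}
These are the expressions that \cite{KCM} uses for anticommutativity (Eq.~(63) there).
They are now seen to be nilpotent as well, so no second expression is needed. For the
scalar particle, $F=\frac i2e^2+\frac12c\bar c$, and the same two primitives give
$b\dot c-\dot bc$ and $b\dot{\bar c}-\dot b\bar c$.

\medskip\noindent
{\it Gauge fields.} In Yang-Mills theory,
$F=\frac12A^\mu\!\cdot\!A_\mu+\xi\,c\cdot\bar c$ gives the CF gauges, and
(\ref{recipe}) gives $J_b^\mu=s_bs_{ab}(A^\mu\!\cdot c)$. This case is close to the
classical literature \cite{BTM,KO} and serves only as an illustration.

For a reducible example, take the Abelian 2-form with
\[
SA_{\mu\nu}=\partial_\mu C_\nu-\partial_\nu C_\mu,\qquad
SC_\mu=\partial_\mu\beta,\qquad S\beta=0 .
\]
The field $\beta$ has $n=2$. Call its partners $\beta_0,\beta_1,\beta_2$, and put
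$\gamma_k=s_b\beta_k$ for $k=1,2$. For
$F=\frac14A^{\mu\nu}A_{\mu\nu}+\xi\bar C^\mu C_\mu$, the terms of $L$ with
differentiated $B$-fields are
\[
A^{\mu\nu}\partial_\mu B_\nu
+\xi\,(\partial_\mu\gamma_2\,C^\mu-\partial_\mu\gamma_1\,\bar C^\mu).
\]
We have $KB_\nu=-C_\nu$, $K\gamma_1=-2\beta_0$ and $K\gamma_2=-\beta_1$. Hence
\[
J_b^\mu=s_bs_{ab}\big[A^{\mu\nu}C_\nu+\xi(\beta_1C^\mu-2\beta_0\bar C^\mu)\big].
\]

\medskip\noindent
{\it Gravity.} Let $L_0$ be any generally covariant Lagrangian, for instance that of
Einstein gravity with matter in $D=4$. With $\tilde g^{\mu\nu}=\sqrt{-g}\,g^{\mu\nu}$,
\[
S\tilde g^{\mu\nu}=\partial_\alpha(c^\alpha\tilde g^{\mu\nu})
-\tilde g^{\alpha\nu}\partial_\alpha c^\mu-\tilde g^{\mu\alpha}\partial_\alpha c^\nu,
\qquad Sc^\mu=c^\nu\partial_\nu c^\mu .
\]
Take $F=-\frac12\eta_{\mu\nu}\tilde g^{\mu\nu}$, and lower ghost indices with the
flat metric $\eta$. Then
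\[
s_bs_{ab}F=\tilde g^{\mu\nu}\partial_\mu B_\nu
+(s_b\tilde g^{\mu\nu})\,\partial_\mu\bar c_\nu
+\partial_\mu\big(B^\mu F-\bar c^{\,\mu}s_bF\big).
\]
This imposes the de Donder gauge $\partial_\mu\tilde g^{\mu\nu}=0$.
Eq.~(\ref{recipe}) gives, for the full non-linear theory,
\begin{equation}
J_b^\mu=s_bs_{ab}\big(\tilde g^{\mu\nu}c_\nu+Fc^\mu\big),\qquad
J_{ab}^\mu=s_bs_{ab}\big(\tilde g^{\mu\nu}\bar c_\nu+F\bar c^{\,\mu}\big).
\end{equation}
These expressions do not depend on $L_0$. They supply the nilpotent and absolutely
anticommuting gravitational charges asked for in \cite{KCM}.

\medskip\noindent
{\it A model in which double exactness fails.} Let $x^1,x^2$ be angles, so that local
functions are periodic in them. Take the reparameterization invariant system
\[
L_0=p_\alpha(\dot x^\alpha-e^\alpha),\qquad Sx^\alpha=c^\alpha,\quad
Se^\alpha=\dot c^\alpha,\quad Sp_\alpha=Sc^\alpha=0 .
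\]
With $\epsilon_{12}=-\epsilon_{21}=1$, fix the gauge by
\[
L=L_0+\epsilon_{\alpha\beta}\big(B^\alpha e^\beta-\bar c^{\,\alpha}\dot c^\beta\big).
\]
Then (\ref{inv}) holds with $M_b=0$ and
$M_{ab}=\epsilon_{\alpha\beta}B^\alpha\bar c^{\,\beta}$, and $\Theta(K)=0$.
Eq.~(\ref{J}) gives $Q_b=\epsilon_{\alpha\beta}B^\alpha c^\beta$. This charge is
annihilated by both symmetries, as Result 2 requires. Its obstruction is
$KQ_b=-2c^1c^2$.

No use of the EOMs can make this charge doubly exact. The EOMs set $e^\alpha$ and all
$\tau$-derivatives to zero, and set $p_\beta=\epsilon_{\alpha\beta}B^\alpha$. On the
remaining variables,
\[
s_b=c^\alpha\frac{\partial}{\partial x^\alpha}
+B^\alpha\frac{\partial}{\partial\bar c^{\,\alpha}},\qquad
s_{ab}=\bar c^{\,\alpha}\frac{\partial}{\partial x^\alpha}
-B^\alpha\frac{\partial}{\partial c^\alpha}.
\]
Suppose that $Q_b\approx s_bs_{ab}U$. Averaging over the angles commutes with both
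operators and leaves $Q_b$ unchanged, so we may take $U$ independent of $x^\alpha$.
Then $s_bs_{ab}U$ vanishes to second order at $B=0$. But $Q_b$ is linear in $B$, which
is a contradiction. Thus Result 3 does not extend to all the Lagrangians of Result 2,
and the class $KQ_b$ is non-zero by Result 4.

\section{Summary and Conclusions}

Off-shell nilpotency and absolute anticommutativity of the conserved charges hold in
every local theory with an off-shell nilpotent BRST operator and a Lagrangian of ghost
number zero that respects both symmetries. Both properties are carried by the single
expression (\ref{J}), and both follow from the identity (\ref{way2}). For gauge-fixing
terms $s_bs_{ab}F$, the local currents are doubly exact. For other Lagrangians, double
exactness of these charges is decided by the classes of Result 4, and it can fail.

Two questions are not settled here. The first is whether the composite currents
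(\ref{double}) keep their form under renormalization. The second concerns field
theories whose BRST operator is nilpotent only on-shell. Appendix C treats open
algebras only for finitely many degrees of freedom, in Hamiltonian form.

\begin{center}
{\bf Appendix A: On the Transformation of the Equations of Motion}
\end{center}

\noindent
We prove statement (a) of Sec.~4. It is the graded form of a standard property of
variational symmetries \cite{Olver}. Let $s$ be an odd derivation with
$sL=\partial_\mu M^\mu$. Adjoin test fields $\eta^I$ with the parity $|I|$ of $Z^I$.
Let $\delta$ be the even derivation with $\delta Z^I=\eta^I$, and put
$s\eta^I=\delta(sZ^I)$. Then $s\delta=\delta s$ on functions of the $Z^I$. Applying
$s$ to (\ref{var}) with $X=\delta$ shows that
\[
s(\eta^IE_I)=\delta(sZ^I)\,E_I+(-1)^{|I|}\eta^I\,sE_I
\]
is a divergence. Integration by parts gives
\[
\delta(sZ^I)\,E_I=\eta^IW_I+\partial_\mu T^\mu(\eta),
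\]
where $W_I\approx0$, and $T^\mu(\eta)\approx0$ is linear in $\eta$. So
$\eta^I\big(W_I+(-1)^{|I|}sE_I\big)$ is a divergence. Its Euler-Lagrange derivative
with respect to $\eta^I$ must vanish, which gives $W_I+(-1)^{|I|}sE_I=0$. Hence
$sE_I\approx0$, and this proves the first claim. It also gives
\[
\delta(sZ^I)\,E_I+(-1)^{|I|}\eta^I\,sE_I=\partial_\mu T^\mu(\eta).
\]
Now substitute $\eta^I=\varepsilon\,XZ^I$, where $\varepsilon$ is a constant with the
parity $|X|$ of $X$, and remove $\varepsilon$ from the left:
\[
(XsZ^I)E_I+(-1)^{|I|}(XZ^I)\,sE_I=\partial_\mu T_X^\mu,\qquad T^\mu_X\approx0 .
\]
The second claim follows:
\begin{align*}
s(X\!\cdot\!E)&=(sXZ^I)E_I+(-1)^{|X|+|I|}(XZ^I)\,sE_I\\
&=[s,X\}\!\cdot\!E+(-1)^{|X|}\partial_\mu T_X^\mu .
\end{align*}

\begin{center}
{\bf Appendix B: On the Obstruction to Double Exactness}
\end{center}

\noindent
We work with densities modulo spatial divergences. The argument is an elementary
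counterpart of the distinction between generic and non-generic representations in
\cite{KS}. Put $\sigma=\{s_b,K\}$ and $\bar\sigma=\{s_{ab},\bar K\}$. Their bidegrees
are $(1,-1)$ and $(-1,1)$. From (\ref{alg}), (\ref{hom}) and (\ref{deg}),
\[
[s_b,\sigma]=0,\quad [s_{ab},\sigma]=s_b,\quad
[s_{ab},\bar\sigma]=0,\quad [s_b,\bar\sigma]=s_{ab}.
\]
So $\sigma$ and $\bar\sigma$ commute with $s_bs_{ab}$, and they preserve the joint
kernel of $s_b$ and $s_{ab}$. Let $Y$ lie in this kernel and have bidegree $(m,q)$
with $m,q\ge1$. Define
\[
\omega(Y)=K\sigma^{q-1}Y ,
\]
which has bidegree $(m+q-1,0)$. We show that $\omega(Y)$ is $S$-closed, and that it is
$S$-exact if and only if $Y$ is doubly exact. Note that $K$ annihilates everything
with $\bar N=0$.

First, $S\omega(Y)=\sigma^qY$. This element has $\bar N=0$ and is $s_{ab}$-closed.
Hence $(m+q)\sigma^qY=\{s_{ab},K\}\sigma^qY=0$, and $\omega(Y)$ is closed.

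Next, let $Y=s_bs_{ab}U$, where we may take $U$ of bidegree $(m-1,q-1)$. Then
$U'=\sigma^{q-1}U$ has $\bar N=0$, and
\[
\omega(Y)=-Ks_{ab}s_bU'=-Ns_bU'=-(m+q-1)\,SU' .
\]
So $\omega(Y)$ is exact.

Conversely, let $\omega(Y)=S\zeta$. We use induction on $q$. For $q=1$, we have
$mY=s_{ab}KY=s_{ab}s_b\zeta$. For $q\ge2$, the element $\sigma Y$ has bidegree
$(m+1,q-1)$ and $\omega(\sigma Y)=\omega(Y)$. It is therefore doubly exact, and so is
$\bar\sigma\sigma Y$. Using $s_{ab}KY=mY$ and $s_bKY=\sigma Y$, we obtain
\[
s_{ab}s_b\bar KKY=s_{ab}(\bar N-\bar Ks_b)KY=m(q-1)\,Y-\bar\sigma\sigma Y .
\]
Since $m(q-1)\ne0$, $Y$ is doubly exact. Result 4 is this statement for the bidegrees
$(q+1,q)$ and $(q,q+1)$.

\begin{center}
{\bf Appendix C: On Open Constraint Algebras}
\end{center}

\noindent
Consider a mechanical system with regular, irreducible first-class constraints
$G_\alpha$ and arbitrary structure functions. Extend its phase space by the canonical
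pairs $(c^\alpha,P_\alpha)$, $(\bar c^{\,\alpha},\bar P_\alpha)$ and
$(\pi^\alpha,\lambda_\alpha)$. The first members have bidegrees $(1,0)$, $(0,1)$ and
$(1,1)$, and their conjugates have the opposite bidegrees. We consider formal power
series in these variables, and ``order'' means the polynomial degree in them.

We use the existence theorem of Batalin, Lavrov and Tyutin \cite{BLT} (see also
\cite{GH}). It provides an $Sp(2)$ doublet of odd series $\Omega_b,\Omega_{ab}$, of
bidegrees $(1,0)$ and $(0,1)$, all of whose mutual Poisson brackets vanish. Up to
conventional signs,
\[
\Omega_b=c^\alpha G_\alpha+\pi^\alpha\bar P_\alpha+(\text{order}\ge3).
\]
Let $s_r$ be the Poisson bracket with $\Omega_r$. The doublet property says that the
suitably normalized $Sp(2)$ generator $\Sigma\propto c^\alpha\bar P_\alpha$, of
bidegree $(1,-1)$, obeys $s_b\Sigma=0$ and $s_{ab}\Sigma=\Omega_b$.

Decompose $s_b=s_{-1}+s_0+\dots$ according to the change in order. The part $s_{-1}$
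only sends $P_\alpha$ to $\pm G_\alpha$. The part $s_0$ only sends $\bar c$ to $\pm\pi$
and $\lambda$ to $\pm\bar P$. Define an odd derivation $\bar K$ by
$\bar K(s_0\bar c)=\bar c$ and $\bar K(s_0\lambda)=-\lambda$, and by zero on all the
variables other than $\pi$ and $\bar P$. Then $\{s_{-1},\bar K\}=0$ and
$\{s_0,\bar K\}=\bar N$, so that
\[
\Lambda:=\{s_b,\bar K\}=\bar N+(\text{terms that raise the order}).
\]
The operator $\Lambda$ preserves the bidegree and commutes with $s_b$. On series with
$\bar N=-1$ it is invertible, by a geometric series. Thus $s_b\Lambda^{-1}\Sigma=0$,
which gives $\Sigma=s_b\bar K\Lambda^{-1}\Sigma$ and
\[
\Omega_b=s_{ab}s_b\big(\bar K\Lambda^{-1}\Sigma\big).
\]
The mirror argument applies to $\Omega_{ab}$. Both charges are therefore doubly exact,
as formal series, for a constraint algebra of any rank.

\end{document}
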